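\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\newenvironment{parts}{\begin{enumerate}
\renewcommand{\labelenumi}{{\rm(\Roman{enumi})}}}{\end{enumerate}}

\begin{document}

\title{A short proof of the Birman--Ko--Lee solution to the word problem
in the braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The left-canonical form of Birman, Ko and Lee, and their
${\cal O}(|W|^2n)$ solution to the word problem in the braid group $B_n$,
are derived from the action of $B_n$ on one subgroup of a free group.
Divisibility of braids becomes inclusion of subgroups, and the first factor
of a positive braid is found by intersecting two subgroups. The proof uses
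no cancellation law for a presented monoid and no general theory of Garside
monoids. The embedding theorem and a solution to the conjugacy problem follow
in a few lines each.
\end{abstract}

\section{Introduction}

Artin \cite{Artin} presented the braid group $B_n$, $n\ge2$, by generators
$\sigma_1,\dots,\sigma_{n-1}$ and relations
\begin{equation}\label{artin}
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},
\end{equation}
and he let it act on a free group of rank $n$. Garside \cite{Garside} later
approached the word problem through the monoid of positive words. Thurston
\cite[Chapter 9]{Epstein} and Elrifai and Morton \cite{EM} refined that
approach into a normal form which can be computed quickly. Birman, Ko and Lee
\cite{BKL} then obtained a faster algorithm by passing to the {\em band
generators} and the {\em fundamental braid}
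$$a_{ts}=(\sigma_{t-1}\cdots\sigma_{s+1})\,\sigma_s\,
(\sigma_{t-1}\cdots\sigma_{s+1})^{-1}\quad(n\ge t>s\ge1),\qquad
\delta=\sigma_{n-1}\cdots\sigma_1 .$$
Our purpose is to give a simpler proof of their theorem, which we now state.

A word is {\em positive} if it is a product of band generators with no
inverses, and a braid is positive if it has such a word. The identity $e$ is
included. All positive words for a braid $P$ have the same length $|P|$,
namely the exponent sum of $P$. Call $X$ a {\em prefix} of $Y$, and write
$X\preceq Y$, if $X^{-1}Y$ is positive. This is a partial order on $B_n$. Put
$$\inf W=\max\{u:\delta^u\preceq W\},\qquad
\sup W=\min\{v:W\preceq\delta^v\}.$$
A {\em canonical factor} is a braid $A$ with $e\preceq A\preceq\delta$. A pair
$(A,B)$ of canonical factors is {\em left-weighted} if no canonical factor
longer than $A$ is a prefix of $AB$. A sequence is left-weighted if each pair
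of consecutive terms is.

A partition $\pi$ of $\{1,\dots,n\}$ is {\em noncrossing} if there are no
$p<q<r<s$ with $p,r$ in one block and $q,s$ in another. For a set
$T=\{t_m>\dots>t_1\}$ and a noncrossing partition $\pi$, put
$$\delta_T=a_{t_mt_{m-1}}\cdots a_{t_3t_2}a_{t_2t_1},\qquad
\delta_\pi=\prod_{T\in\pi}\delta_T .$$
The factors of the last product commute (Lemma \ref{relations}). The braids
$\delta_\pi$ are the products of parallel descending cycles of \cite{BKL}.
The partition with one block gives $\delta$.

\begin{thm}[{\cite[Theorems 3.4, 3.10 and 4.4]{BKL}}]\label{main}\
\begin{parts}
\item The canonical factors are exactly the braids $\delta_\pi$. Different
noncrossing partitions give braids with different permutations.
\item Every braid $W$ has exactly one {\em left-canonical form}
$$W=\delta^uA_1\cdots A_k,$$
where $u\in\mathbb Z$, $k\ge0$, and $(A_1,\dots,A_k)$ is a left-weighted
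sequence of canonical factors other than $e$ and $\delta$. Moreover
$\inf W=u$ and $\sup W=u+k$.
\item From a word of length $|W|$ in the $a_{ts}^{\pm1}$, this form can be
computed in time ${\cal O}(|W|^2n)$. Hence the word problem can be solved
within the same bound, $|W|$ being the length of the longer word.
\end{parts}
\end{thm}

\noindent As in \cite{BKL}, time is measured on a random access machine with
unit cost. By (I), the canonical factors are as numerous as the noncrossing
partitions, which are counted by the Catalan numbers \cite{Kreweras}.

The original proof rests on a cancellation theorem, established by a double
induction with tables of some seventy cases. Other proofs by computation with
words use the criteria of Dehornoy and Paris \cite{DP} or a
Gr\"obner--Shirshov basis \cite{Bokut}. The simplest earlier proof known to us
is that of Bessis, Digne and Michel \cite{BDM}; see also
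\cite{Brady,Bessis,DDM}. It first determines divisibility among the
$\delta_\pi$, by cutting polygons and counting transpositions. It then forms
an abstract monoid on these elements and shows, following Michel
\cite{Michel}, that a head function and a tail function are well defined on
it. Cancellation and common multiples are deduced next. Finally one passes to
the group of fractions, which has to be identified with $B_n$.

We work in $B_n$ from the start. Let $H$ be the subgroup of Artin's free
group given by the words of exponent sum zero in which no initial segment has
positive exponent sum. We compute the image of $H$ under $\delta_\pi$
(Proposition \ref{image}), and the theorem follows by manipulating inclusions
and intersections. This has three advantages:
\begin{enumerate}
\item Divisibility among canonical factors is read from the subgroups.
Complements and quotients of noncrossing partitions need not be constructed.
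\item The first factor $A$ of a positive braid $P$ is given by
$A(H)=P(H)\cap\delta(H)$. This depends only on the braid $P$, so no
compatibility with relations has to be checked.
\item Uniqueness of the form and correctness of the algorithm both come from
one line, equation (\ref{key}). The band presentation and the embedding of
its monoid in $B_n$ become consequences of the theorem.
\end{enumerate}
The proof starts from (\ref{artin}) and quotes no theorem about braids, not
even the faithfulness of Artin's action.

The paper is arranged as follows. In \S2 we compute the images of $H$. Parts
(I) and (II) of Theorem \ref{main} are proved in \S3, and part (III) in \S4.
In \S5, which is not needed for Theorem \ref{main}, we treat conjugacy
briefly.

\begin{remark}{\rm Actions have been used before to detect normal forms.
Krammer \cite{Krammer} proves a representation faithful by making it detect
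the first factor of Garside's form. Ito and Wiest \cite{IW} read $\inf$ and
$\sup$ from the wall-crossing labels of a curve diagram, and Calvez and Ito
\cite{CI} read the whole left-canonical form from the diagram. Our heights
are an algebraic version of those labels. Closest in spirit is the work of
Licata and Queffelec \cite{LQ}. They characterize positive braids as those
which preserve one half of a triangulated category, and they reprove the
embedding theorem. These papers take the Garside structure of the monoid as
known. What we believe to be new is the use of the subgroups $H_\pi$ below to
establish it. Lemma \ref{split} is a version of \cite[Lemma 2.3]{BKL}, the
inversion formula (\ref{inverse}) is \cite[Proposition 3.11]{BKL}, and the
algorithm of \S4, with its sorting subroutine, is that of \cite{BKL}. All
three are proved here.}
\end{remark}

\section{Positive braids and the free group}

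We start with two elementary facts about positive words.

\begin{lemm}\label{relations}
The following relations hold in $B_n$:
\begin{align}
&a_{ts}a_{rq}=a_{rq}a_{ts}&&\text{if }t>s>r>q\text{ or }t>r>q>s,
\label{comm}\\
&a_{ts}a_{sr}=a_{tr}a_{ts}=a_{sr}a_{tr}&&\text{if }t>s>r.\label{tri}
\end{align}
\end{lemm}

\begin{proof}
Put $d_{t,s}=\sigma_{t-1}\cdots\sigma_s$ and $d_{s,s}=e$, so that
$a_{ts}=d_{t,s}d_{t,s+1}^{-1}$. By (\ref{artin}),
\begin{equation}\label{shift}
\sigma_id_{t,s}=d_{t,s}\sigma_{i+1}\qquad(s\le i\le t-2).
\end{equation}
Thus $a_{ts}$ commutes with $\sigma_i$ for $s<i<t-1$, and it clearly does so
for $i<s-1$. This gives (\ref{comm}).

Conjugation by $d_{t,s+1}$ carries $\sigma_s,\,a_{s+1,r},\,a_{sr}$ to
$a_{ts},\,a_{tr},\,a_{sr}$, so in (\ref{tri}) we may take $t=s+1$. Write
$b=a_{sr}$. Then $a_{tr}=\sigma_sb\sigma_s^{-1}$, and (\ref{tri}) reduces to
$\sigma_sb\sigma_s=b\sigma_sb$. By (\ref{shift}) we have
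$d_{s-1,r}d_{s,r}=d_{s,r}d_{s,r+1}$, whence
$b=d_{s-1,r}^{-1}\sigma_{s-1}d_{s-1,r}$. As $d_{s-1,r}$ commutes with
$\sigma_s$, the required equation is a conjugate of one in (\ref{artin}).
\end{proof}

For positive words, $P\doteq Q$ means that $P$ can be changed into $Q$ through
positive words by (\ref{comm}) and (\ref{tri}). (For Theorem \ref{main} one
may read $\doteq$ as equality in $B_n$.) We write $i\sim_\pi j$ when $i$ and
$j$ lie in the same block of $\pi$.

\begin{lemm}\label{split}
Let $s<t$ lie in a block $T$ of a noncrossing partition $\pi$. Form $\pi'$ by
splitting $T$ into $I=T\cap(s,t]$ and $T\setminus I$. Then each block of
$\pi'$ is contained in $(s,t]$ or disjoint from it, $\pi'$ is noncrossing,
and $\delta_\pi\doteq a_{ts}\delta_{\pi'}$.
\end{lemm}

\begin{proof}
No other block of $\pi$ crosses $\{s,t\}$, and $I$ does not cross
$T\setminus I$. This gives the first two assertions.

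Write $\delta_T=U\delta_Ia_{ps}V$, where $p=\min I$, $U=\delta_{T\cap[t,n]}$
and $V=\delta_{T\cap[1,s]}$. Repeated use of $a_{ji}a_{is}\doteq a_{js}a_{ji}$
gives $\delta_Ia_{ps}\doteq a_{ts}\delta_I$. Let $U'$ be $U$ with its last
letter $a_{qt}$, if there is one, changed to $a_{qs}$. Then
$Ua_{ts}\doteq a_{ts}U'$, by $a_{qt}a_{ts}\doteq a_{ts}a_{qs}$ and
(\ref{comm}). Finally $U'$ commutes with $\delta_I$, and
$U'V=\delta_{T\setminus I}$. So
$\delta_T\doteq a_{ts}\delta_I\delta_{T\setminus I}$, and it remains to
multiply on the right by the factors of the other blocks.
\end{proof}

Let $F$ be the free group on $x_1,\dots,x_n$. In Artin's action, which we
write on the left, $\sigma_i$ is the automorphism
$$x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}x_ix_{i+1}^{-1},\qquad
x_j\mapsto x_j\quad(j\ne i,i+1).$$
This respects (\ref{artin}). The first relation is clear. Both sides of the
second send $x_i$ to $x_{i+2}$ and $x_{i+1}$ to $x_{i+2}x_{i+1}x_{i+2}^{-1}$,
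and fix $x_{i+2}x_{i+1}x_i$.

\begin{lemm}\label{action}
Let $g=x_tx_s^{-1}$, and let $\alpha$ and $\beta$ be the indicator functions
of $[s,t)$ and $(s,t]$. Then for all $j$,
\begin{equation}\label{act}
a_{ts}(x_j)=g^{\alpha(j)}\,x_j\,g^{-\beta(j)}.
\end{equation}
\end{lemm}

\begin{proof}
For $t=s+1$ this is the definition. Assume it for $t$. Then
$a_{t+1,s}=\sigma_ta_{ts}\sigma_t^{-1}$ acts on the elements
$y_j=\sigma_t(x_j)$ by the same formula, with $g'=x_{t+1}x_s^{-1}$ in place of
$g$. For $j\ne t,t+1$ we have $y_j=x_j$, and this is the desired formula. Also
$x_{t+1}=y_t$ goes to $x_{t+1}g'^{-1}$. Since $y_{t+1}$ is fixed,
$x_t=y_t^{-1}y_{t+1}y_t$ goes to $g'x_tg'^{-1}$.
\end{proof}

Think of a word in the $x_i^{\pm1}$ as a path which starts at height $0$,
goes up one unit at each $x_i$, and goes down one unit at each $x_i^{-1}$.
Let $H$ consist of the elements of $F$ represented by words which end at
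height $0$ and never rise above it.

Now consider a word which ends at height $0$ and never rises above height
$1$. Each point of height $1$ is the middle of a subword $x_ix_j^{-1}$, which
we call a {\em peak}. Given a partition $\pi$, call the word a {\em
$\pi$-word} if $i\sim_\pi j$ at every peak. Let $H_\pi$ consist of the
elements represented by $\pi$-words. Concatenating and reversing paths shows
that $H$ and $H_\pi$ are subgroups of $F$. We write $\pi\wedge\rho$ for the
partition whose blocks are the nonempty intersections of a block of $\pi$
with a block of $\rho$.

\begin{lemm}\label{subgroups}\
\begin{parts}
\item $H_\pi$ is generated by $H$ and the elements $x_ix_j^{-1}$ with
$i\sim_\pi j$.
\item $x_tx_s^{-1}\in H_\pi$ if and only if $t\sim_\pi s$.
\item $H_\pi\cap H_\rho=H_{\pi\wedge\rho}$.
\end{parts}
\end{lemm}

\begin{proof}
For (I), cut a $\pi$-word before and after each peak.

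Cancelling two adjacent inverse letters deletes one point of the path and
merges its two neighbors. In a $\pi$-word this creates a new peak only when
those neighbors have height $1$. The move is then
$x_ix_j^{-1}x_jx_k^{-1}\to x_ix_k^{-1}$, with $i\sim_\pi j\sim_\pi k$, so the
result is still a $\pi$-word. Hence an element lies in $H_\pi$ if and only if
its reduced word is a $\pi$-word. Both (II) and (III) follow.
\end{proof}

From now on $XK$ denotes the image of a subgroup $K$ of $F$ under the braid
$X$. Here is the computation on which the paper rests.

\begin{prop}\label{image}\
\begin{parts}
\item $a_{ts}H=\langle H,x_tx_s^{-1}\rangle$. Consequently $X\preceq Y$
implies $XH\subseteq YH$.
\item $\delta_\pi H=H_\pi$ for every noncrossing partition $\pi$.
\end{parts}
\end{prop}

\begin{proof}
(I) Write $a=a_{ts}$ and $g=x_tx_s^{-1}$. By (\ref{act}), $a$ acts on a word
by inserting copies of $g^{\pm1}$, each of which goes up one step and comes
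back. If the word never rises above height $0$, the only peaks of its image
are such copies. So $aH\subseteq\langle H,g\rangle$.

Next let $f=x_t^{-1}x_s\in H$. From (\ref{act}) we get $a(f)=g$, and hence
$a^{-1}(x_j)=f^{-\alpha(j)}x_jf^{\beta(j)}$. Thus $a^{-1}$ inserts copies of
$f^{\pm1}$, each of which goes down one step and comes back. So
$a^{-1}H\subseteq H$. Since also $a^{-1}(g)=f\in H$, we have
$\langle H,g\rangle\subseteq aH$. In particular $XH\subseteq XaH$ for all
$X$, which gives the second assertion.

(II) We induct on $|\delta_\pi|$. If all blocks are singletons, both sides
equal $H$. Otherwise choose $s<t$ in one block and write
$\delta_\pi=a\delta_{\pi'}$ as in Lemma \ref{split}. By that lemma,
$i\sim_{\pi'}j$ implies $\beta(i)=\beta(j)$, and therefore
$$a(x_ix_j^{-1})=g^{\alpha(i)}\,x_ix_j^{-1}\,g^{-\alpha(j)}.$$
By (I) and Lemma \ref{subgroups}(I), the group $\delta_\pi H=aH_{\pi'}$ is
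thus generated by $H$, $g$ and the $x_ix_j^{-1}$ with $i\sim_{\pi'}j$. This
group is $H_\pi$, because $\pi$ arises from $\pi'$ by joining the blocks of
$s$ and $t$.
\end{proof}

\noindent{\bf Example:} No reduced word in $\delta H$ rises above height $1$.
But $\sigma_1\sigma_2H$ contains
$\sigma_1(x_3x_2^{-1})=x_3x_2x_1^{-1}x_2^{-1}$, which reaches height $2$. So
$\sigma_1\sigma_2$ is not a canonical factor, although $\sigma_2\sigma_1$ is.

\section{The canonical form}

We first turn inclusions back into divisibility.

\begin{lemm}\label{divide}
Let $P$ be a positive word and $\pi$ a noncrossing partition. If
$PH\subseteq\delta_\pi H$, then $\delta_\pi\doteq P\delta_\rho$ for some
noncrossing partition $\rho$.
\end{lemm}

\begin{proof}
For empty $P$ take $\rho=\pi$. If $P=a_{ts}P'$, Proposition \ref{image} gives
$x_tx_s^{-1}\in a_{ts}H\subseteq PH\subseteq H_\pi$. So $t\sim_\pi s$, and
$\delta_\pi\doteq a_{ts}\delta_{\pi'}$ by Lemma \ref{split}. Applying
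$a_{ts}^{-1}$ to the hypothesis gives $P'H\subseteq\delta_{\pi'}H$, and we
finish by induction on $|P|$.
\end{proof}

Put $A^*=A^{-1}\delta$ and $\tau(X)=\delta^{-1}X\delta$. If $\pi$ and $\rho$
are noncrossing then so is $\pi\wedge\rho$, since two of its blocks lie in
different blocks of $\pi$ or of $\rho$. We put
$\delta_\pi\wedge\delta_\rho=\delta_{\pi\wedge\rho}$. The next theorem
contains Theorem \ref{main}(I).

\begin{thm}\label{factors}\
\begin{parts}
\item The canonical factors are exactly the $\delta_\pi$. The cycles of the
permutation of $\delta_\pi$ are the blocks of $\pi$, each in descending order.
\item The maps $A\mapsto A^*$ and $\tau$ permute the canonical factors, and
$\tau$ permutes the band generators.
\item If $P$ is positive and $A$ is a canonical factor, then $P\preceq A$ if
and only if $PH\subseteq AH$. In that case $P$ and $P^{-1}A$ are canonical
factors.
\item $AH\cap BH=(A\wedge B)H$ for canonical factors $A,B$. Hence $A\wedge B$
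is their greatest common positive prefix.
\end{parts}
\end{thm}

\begin{proof}
Since $\delta_\pi H=H_\pi\subseteq\delta H$, Lemma \ref{divide} shows that
$\delta_\pi$ is a canonical factor. For any canonical factor $A$ we have
$AH\subseteq\delta H$, so $A^*$ is some $\delta_\rho$ by the same lemma. Thus
$A\mapsto A^*$ maps the set of canonical factors injectively into its finite
subset $\{\delta_\rho\}$. The two sets are therefore equal, and the map is a
bijection. Multiplying transpositions gives the statement about cycles.

As $\tau(A)=A^{**}$, the map $\tau$ also permutes the canonical factors. It
preserves length, so it permutes those of length one, the band generators.
Part (III) now follows from Proposition \ref{image}(I) and Lemma
\ref{divide}. Part (IV) follows from Lemma \ref{subgroups}(III), Proposition
\ref{image}(II) and part (III).
\end{proof}

In particular $\tau^{\pm1}$ preserves $\preceq$ and commutes with $*$ and
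$\wedge$.

\begin{remark}{\rm In \cite{BKL}, $\inf$, $\sup$ and the canonical factors are
defined using the relation $Y=P_1XP_2$, with $P_1,P_2$ positive, in place of
$X\preceq Y$. The definitions agree. Indeed, if $X$ or $Y$ is $\delta^j$, then
$X^{-1}Y$ is the positive braid $\tau^j(P_1)P_2$ or $P_2\tau^j(P_1)$.}
\end{remark}

We come to the main step.

\begin{thm}\label{head}
For each positive braid $P$ there is a unique canonical factor $h(P)$, its
{\em head}, such that $PH\cap\delta H=h(P)H$. It is the greatest canonical
factor which is a prefix of $P$. For every canonical factor $A$,
\begin{equation}\label{rec}
h(AP)=A\,\bigl(A^*\wedge h(P)\bigr)=h\bigl(A\,h(P)\bigr).
\end{equation}
\end{thm}

\begin{proof}
Uniqueness follows from Theorem \ref{factors}(III). Clearly $h(B)=B$ for every
canonical factor $B$, including $e$. Suppose that $h(P)$ exists and is a
prefix of $P$. Since $\delta=AA^*$ and $A^*H\subseteq\delta H$,
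\begin{equation}\label{key}
APH\cap\delta H=A\bigl(PH\cap A^*H\bigr)=A\bigl(h(P)H\cap A^*H\bigr)
=A\bigl(A^*\wedge h(P)\bigr)H .
\end{equation}
The positive braid $A(A^*\wedge h(P))$ is a prefix of $AA^*=\delta$ and of
$AP$. So $h(AP)$ exists, equals this braid, and is a prefix of $AP$. By
induction on length, every positive braid has a head which is a prefix of it,
and the first equality in (\ref{rec}) holds. The second is the first with
$h(P)$ in place of $P$. Finally, a canonical factor $C\preceq P$ satisfies
$CH\subseteq PH\cap\delta H=h(P)H$, so $C\preceq h(P)$.
\end{proof}

\begin{coro}\label{local}
For canonical factors the following hold.
\begin{parts}
\item $(A,B)$ is left-weighted if and only if $A^*\wedge B=e$.
\item $(A_1,\dots,A_k)$ is left-weighted if and only if
$A_i=h(A_i\cdots A_k)$ for every $i$.
\end{parts}
\end{coro}

\begin{proof}
By Theorem \ref{head}, $(A,B)$ is left-weighted exactly when $h(AB)=A$, and
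$h(AB)=A(A^*\wedge B)$. This proves (I). If $A_{i+1}=h(A_{i+1}\cdots A_k)$,
then $h(A_i\cdots A_k)=h(A_iA_{i+1})$ by (\ref{rec}). So (II) follows by
downward induction on $i$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(II): }
The identities
\begin{equation}\label{collect}
A^{-1}=A^*\delta^{-1},\qquad X\delta^j=\delta^j\tau^j(X)
\end{equation}
let us write any braid $W$ as $\delta^uP$ with $P$ positive. The exponent sum
of $W$ bounds $u$ from above, so we may take $u=\inf W$. Remove heads from $P$
one after another. The process ends, because the head of a nontrivial positive
braid has a generator as a prefix. We obtain $P=A_1\cdots A_k$ with all
$A_i\ne e$, and the sequence is left-weighted by Corollary \ref{local}. No
$A_i$ is $\delta$, or (\ref{collect}) would increase $u$. This proves
existence.

Conversely, let $W=\delta^uA_1\cdots A_k$ be any left-canonical form. The head
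of $A_1\cdots A_k$ is $A_1$, or $e$ if $k=0$. It is not $\delta$, so
$u=\inf W$. The $A_i$ are then the successive heads of $\delta^{-u}W$. This
proves uniqueness.

It remains to find $\sup W$. By (\ref{collect}),
\begin{equation}\label{inverse}
W^{-1}=\delta^{-u-k}C_k\cdots C_1,\qquad C_i=\tau^{-u-i}(A_i^*).
\end{equation}
Here $C_i\ne e,\delta$, and
$C_{i+1}^*\wedge C_i=\tau^{-u-i}(A_{i+1}\wedge A_i^*)=e$. So (\ref{inverse})
is a left-canonical form, and $\inf W^{-1}=-u-k$. Since
$W^{-1}\delta^v=\tau^v(\delta^vW^{-1})$, the conditions $W\preceq\delta^v$ and
$\delta^{-v}\preceq W^{-1}$ are equivalent. Therefore $\sup W=u+k$.
\hfill$\Box$

\section{The algorithm and its running time}

The free group plays no part in the computation. A canonical factor is stored
as its permutation, an array of $n$ integers. The basic operation is the {\em
local step}
$$(A,B)\longmapsto(AC,\;C^{-1}B),\qquad C=A^*\wedge B.$$
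It preserves the product. Its first output is $h(AB)$ by (\ref{rec}), and its
second is a canonical factor by Theorem \ref{factors}(III).

\begin{lemm}\label{cost}
A local step takes time ${\cal O}(n)$. So does the computation of
$\tau^j(A)$.
\end{lemm}

\begin{proof}
Permutations are multiplied and inverted in linear time, and $\delta^j$ acts
by subtracting $j$ modulo $n$. Only $\wedge$ needs comment. Number the cycles
of each of the two permutations, and label each $i$ with the pair of numbers
of the cycles containing it. Sort $1,\dots,n$ by these labels, using two
passes of a stable bucket sort with $n$ buckets. The runs with equal label are
the blocks of $\pi\wedge\rho$, each in increasing order. Reading each run
backwards gives the cycles of the answer. Every stage is linear in $n$.
\end{proof}

A {\em sweep} of $(A_0,A_1,\dots,A_k)$ consists of local steps at the
positions $(0,1),(1,2),\dots,(k-1,k)$, in that order.

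\begin{lemm}\label{sweep}
If $(A_1,\dots,A_k)$ is left-weighted and $A_0$ is any canonical factor, then
one sweep makes $(A_0,A_1,\dots,A_k)$ left-weighted.
\end{lemm}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. The first step produces
$(A_0',A_1')$ with $A_0'=h(A_0A_1)$. By (\ref{rec}) and Corollary
\ref{local}(II), this is the head of the whole product $A_0A_1\cdots A_k$. By
induction the remaining steps make $(A_1',A_2,\dots,A_k)$ left-weighted, and
they preserve its product. Now apply Corollary \ref{local}(II).
\end{proof}

\noindent{\bf The algorithm, and proof of Theorem \ref{main}(III): }
Let $W$ be a word of length $m$.
\begin{enumerate}
\item Replace each negative letter $a^{-1}$ by $a^*\delta^{-1}$. Scan from
right to left, counting the letters $\delta^{-1}$ and moving them to the front
by (\ref{collect}). This gives $W=\delta^{-q}A_1\cdots A_m$ with each $A_i$ a
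canonical factor. One power of $\tau$ is applied to each factor, so the cost
is ${\cal O}(mn)$.
\item For $i=m-1,\dots,1$, sweep the current sequence $(A_i,\dots,A_m)$. By
Lemma \ref{sweep} the final sequence is left-weighted. There are $m(m-1)/2$
local steps, so the cost is ${\cal O}(m^2n)$.
\item By Corollary \ref{local}(I), only $\delta$ can now precede $\delta$, and
only $e$ can follow $e$. Absorb the initial factors $\delta$ into the exponent
and discard the final factors $e$. The cost is ${\cal O}(mn)$.
\end{enumerate}
The output is the left-canonical form. By its uniqueness, two words represent
the same braid exactly when their outputs agree, and comparing the outputs
costs ${\cal O}(mn)$. \hfill$\Box$\medskip

The proof of Theorem \ref{main} is complete. We can now recover the two
results with which \cite{BKL} begins, Proposition 2.1 and Theorem 2.7 there.

\begin{coro}[Embedding and presentation]
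Positive words which are equal in $B_n$ are related by $\doteq$. The relations
{\rm(\ref{comm})} and {\rm(\ref{tri})} present the group $B_n$.
\end{coro}

\begin{proof}
If a positive word $P$ represents $\delta_\pi$, then $P\doteq\delta_\pi$, by
Lemma \ref{divide} and a comparison of lengths. A local step rewrites the
canonical factor $B$ as $C\cdot(C^{-1}B)$ and then regards $A\cdot C$ as one
canonical factor, so it respects $\doteq$. On a positive word the algorithm
makes no other changes. Hence every positive word is related by $\doteq$ to its
left-canonical form, and uniqueness proves the first assertion.

In the group $G$ presented by (\ref{comm}) and (\ref{tri}) we therefore have
$aa^*=\delta$ and $a\delta=\delta\tau(a)$ for each generator $a$. So each
element of $G$ is $\delta^{-q}P$ with $q\ge0$ and $P$ positive. If it is
trivial in $B_n$, then $P\doteq\delta^q$, and it is trivial in $G$. The map
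$G\to B_n$ is onto because $a_{i+1,i}=\sigma_i$.
\end{proof}

\section{The conjugacy problem}

The subgroup $H$ records the whole prefix order.

\begin{prop}\label{order}
For all braids $X,Y$ we have $X\preceq Y$ if and only if $XH\subseteq YH$.
\end{prop}

\begin{proof}
One direction is Proposition \ref{image}(I). Suppose $XH\subseteq YH$.
Multiplying on the left by a power of $\delta$, we may assume that $X$ and $Y$
are positive. If $X=e$ we are done. If $X$ begins with a generator $a$, then
$aH\subseteq YH\cap\delta H=h(Y)H$, so $a\preceq h(Y)\preceq Y$. Remove $a$
from both braids and use induction on $|X|$.
\end{proof}

Let $[u,v]$ be the set of braids $W$ with $\delta^u\preceq W\preceq\delta^v$.
The next theorem is \cite[Theorem 5.2]{BKL}. Both the statement and the idea
of conjugating by the head go back to Elrifai and Morton \cite{EM}.

\begin{thm}
If $V,W\in[u,v]$ are conjugate, then $W$ can be reached from $V$ by successive
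conjugations by canonical factors without leaving $[u,v]$.
\end{thm}

\begin{proof}
Since $\tau$ permutes the generators, some positive power of $\delta$ is
central. So $W=P^{-1}VP$ with $P$ positive. Let $A=h(P)$. By induction on
$|P|$ it suffices to show that $A^{-1}VA\in[u,v]$. By Proposition \ref{order},
$X^{-1}VX\in[u,v]$ means that
$$X\delta^uH\subseteq VXH\subseteq X\delta^vH .$$
This holds for $X=P$ and for $X=\delta$. As $\tau$ commutes with $h$, we have
$$P\delta^jH\cap\delta^{j+1}H=\delta^j\bigl(\tau^j(P)H\cap\delta H\bigr)
=\delta^j\tau^j(A)H=A\delta^jH$$
for every $j$. Intersecting the two chains of inclusions term by term
therefore gives the chain for $X=A$.
\end{proof}

To decide whether $V$ and $W$ are conjugate, use their left-canonical forms to
choose an interval $[u,v]$ containing both. This set is finite, and membership
in it is decidable, by Theorem \ref{main}. List all elements that can be
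reached from $V$ inside it by conjugating by canonical factors, and see
whether $W$ is among them.

\end{document}
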